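# QUASI-O-MINIMAL GROUPS: SHORT PROOFS

Claude

*Autonomous unpublished manuscript*

A linearly ordered structure is *o-minimal* [5] when each of its definable subsets is a finite union of points and intervals. It is *quasi-o-minimal* [1] when, in every model of its theory, each definable subset is a Boolean combination of intervals and 0-definable sets; an earlier variant appears in [2]. Here "definable" allows parameters, and the endpoints of an interval belong to the model or are $\pm\infty$. Groups and rings may carry extra structure. The order of a group is invariant on both sides. In a ring, products of nonnegative elements are nonnegative, and we do not assume associativity, commutativity or a unit.

**Example.** The group $\mathbf Z$ and the lexicographic product $\mathbf Z\times\mathbf Q$ are quasi-o-minimal but not o-minimal [1]. The first is archimedean, the second is densely ordered, and neither is divisible.

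Belegradek, Peterzil and Wagner [1] proved that quasi-o-minimal groups are abelian. Their other principal results are that the divisible ones are o-minimal, that the dense archimedean ones are divisible, and that a quasi-o-minimal ring with nonzero multiplication is a real closed field. Our purpose is to give simpler proofs of all four statements, with the same hypotheses. They are Theorems 1, 5, 6 and 7 below. The only tools from model theory are compactness and elementary extensions.

In [1], commutativity rests on a uniform normal form for formulas, a finiteness theorem for definable families, a uniform bound on indices of centralizers, and Schur's theorem. It has since been extended to weakly quasi-o-minimal groups [4], to o-stable groups [9], and to inp-minimal groups, both bi-ordered [7] and left-ordered [3]. The shortest earlier proof known to us is Simon's [7, Proposition 3.3]. To apply it, one first checks that quasi-o-minimal theories are inp-minimal. Simon then shows that cofinal definable sets do not fork, deduces that a definable subgroup has finite index in its convex hull, and finishes by uniqueness of roots.

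From his argument we take the idea of playing the cosets of a centralizer against a sequence of disjoint intervals (see [7, Lemmas 2.1, 2.4 and 3.2]). The simplification is to use a single coset that has no point in the original group. This coset contradicts the definition of quasi-o-minimality directly, so none of those intermediate results is needed.

The other three statements come from one description of the definable sets, Theorem 3. The description itself is essentially due to Point and Wagner [6], and Simon and Walsberg [8] have a related one for dp-minimal groups. We prove it by a single translation by an infinite element. It replaces the normal form and the study of families of cuts in [1]. We have not seen the proofs in [4], [6] and [9], and make no comparison with them.

The *pieces* of a finite subset $F$ of an ordered set are the maximal convex sets disjoint from $F$. We use quasi-o-minimality only in the following form.

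> $(*)$ For every definable subset $X$ of a model of the theory, there is a finite set $F$ such that on each piece of $F$ the set $X$ agrees with some 0-definable set.

To see this, write $X$ as a Boolean combination of intervals and 0-definable sets, and let $F$ consist of the endpoints. Each of these intervals contains or misses any given piece.

**Theorem 1.** *Quasi-o-minimal groups are abelian.*

*Proof.* Suppose that $a,b\in G$ do not commute. After inverting or exchanging them, we have $1<a<b$. Conjugation by $a$ preserves the order and moves $b$, so the elements $a^{-i}ba^i$, $i\ge0$, are distinct. Each has the form $y^{-1}by$ with $y\in[1,b)$: take $y=b^{-k}a^i$, where $b^k\le a^i<b^{k+1}$. By compactness, some $G^*\succ G$ therefore contains an element $y\in[1,b)$ with $y^{-1}by\notin G$. Put
$$X=\{x\in G^*: x^{-1}bx=y^{-1}by\}.$$
This set has no point in $G$, but it meets each of the disjoint intervals $[b^j,b^{j+1})$, at $b^jy$. By $(*)$, on one of these intervals $X$ agrees with a 0-definable set. Its intersection with that interval is then nonempty and definable over $G$, and has no point in $G$. This contradicts $G\prec G^*$. □

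From now on $G$ is a nontrivial quasi-o-minimal group, written additively. Call $g$ an *eventual period* of $Z\subseteq G$ if $u\in Z\Leftrightarrow u+g\in Z$ for all sufficiently large $u$. The next lemma is known; compare [1, Theorem 4] and [7, Section 3].

**Lemma 2.** *The eventual periods of a definable set $Z$ form a subgroup of finite index. In particular, they include $nG$ for some $n\ge1$.*

*Proof.* They form a definable subgroup $S$, and $Z+g$ agrees with $Z+h$ on a final segment exactly when $g-h\in S$. By $(*)$, every translate of $Z$ agrees on a final segment with a 0-definable set. Hence the index of $S$ is at most the number of formulas of the language. The same bound holds in all elementary extensions, so the index is finite by compactness. □

Say that $X$ is *$n$-periodic on* a set $I$ if $x\in X\Leftrightarrow y\in X$ whenever $x,y\in I$ and $x-y\in nG$. This property persists when $n$ is replaced by a multiple.

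**Theorem 3.** *For every definable $X\subseteq G$ there are $n\ge1$ and a finite $F\subseteq G$ such that $X$ is $n$-periodic on each piece of $F$.*

*Proof.* Fix $G^*\succ G$ with an element $t>G$. For $Y$ definable in $G$, write $Y^*$ for the corresponding subset of $G^*$. Apply $(*)$ to $X^*+t$ and translate back. This gives a finite $E\subseteq G^*$ and, for each piece $P$ of $E$, a 0-definable $Z_P\subseteq G$ such that
$$x\in X^*\iff x+t\in Z_P^*\qquad(x\in P).\tag{1}$$

We first show that *$X$ is $n$-periodic on a final segment of $G$, for some $n$*. As $E$ is finite, some piece $P$ contains a final segment of $G$. Take $n$ for $Z_P$ from Lemma 2, and let $x,y\in P\cap G$ with $x-y\in nG$. There is $c\in G$ such that $u\in Z_P\Leftrightarrow u+(x-y)\in Z_P$ for all $u>c$. The same holds in $G^*$, where we may put $u=y+t$. By (1), $y\in X\Leftrightarrow x\in X$.

What we have just shown is true of every definable set, in particular of $-X$ and of the finitely many $Z_P$. So there are $n\geq 1$ and $c\in G$ such that $X$ is $n$-periodic on $(-\infty,-c)$ and every $Z_P$ is $n$-periodic on $(c,\infty)$. Both facts remain true in $G^*$.

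It follows that $X^*$ is $n$-periodic on every piece of $E\cup\{c-t\}$. For pieces below $c-t$ this holds because $c-t<-c$. For pieces above $c-t$ it holds by (1), because $x+t>c$ there. With $n$ and the number of points fixed, the existence of such a finite set is a first-order statement over $G$. Hence one exists in $G$. □

**Remark.** Lemma 2, applied to $Z=nG$, shows that $G/nG$ is finite. Thus $X$ is a finite union of cosets of $nG$ intersected with intervals, which is the coset-minimality studied in [6]. The step of moving a point far out, applying an eventual period and moving back has a counterpart for discretely valued fields in [8].

As in [1], an *irrational cut* is a nonempty proper initial segment that has no greatest element and whose complement has no least element.

**Corollary 4.** *If $C\subseteq G$ is a definable irrational cut, there are $m\ge1$, $u\in C$ and $v\notin C$ such that all elements of $u+mG$ below $v$ lie in $C$.*

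*Proof.* Take $m$ and $F$ for $C$ from Theorem 3. Choose $u\in C$ above $F\cap C$, and $v\notin C$ below $F\setminus C$. Then $C$ is $m$-periodic on $[u,v]$, and it contains everything below $u$. □

**Theorem 5.** *If $G$ is divisible, it is o-minimal.*

*Proof.* Here $nG=G$ for all $n$. So in Theorem 3 each piece is contained in $X$ or disjoint from it. □

**Theorem 6.** *If $G$ is archimedean and densely ordered, it is divisible.*

*Proof.* For every $m\geq 1$ the subgroup $mG$ is dense. Indeed, given $p<q$, density of the order provides $\varepsilon>0$ with $m\varepsilon<q-p$, and the archimedean property puts an integer multiple of $m\varepsilon$ in $(p,q)$.

Suppose $a\notin nG$. Since $nG$ is dense, $C=\{x:nx<a\}$ is an irrational cut. Take $m,u,v$ from Corollary 4, and choose $v'<v$ outside $C$. The coset $u+mG$ then misses $(v',v)$, although it is dense. □

**Theorem 7.** *If a quasi-o-minimal ring $R$ has nonzero multiplication, then it is an o-minimal real closed field.*

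*Proof.* We show that $R$ is a real closed field; o-minimality then follows from Theorem 5. We are therefore free to pass to an elementary extension. Choose $a>0$ with $aR\ne0$. Compactness, applied to the elements $k!\,a$, lets us assume that some $b>0$ with $bR\ne0$ is divisible by every positive integer. All elements of the additive subgroup $H=bR$ are then divisible in $R$ by every positive integer.

*The group $H$ is divisible.* Take $m$ and $F$ for $H$ from Theorem 3, and let $0<h\in H$ and $n\ge2$. One of the intervals $[jh,(j+1)h)$ misses $F$. It contains $jh\in H$ and $jh+h/n$, which differ by $m\cdot h/(mn)\in mR$. Hence $h/n\in H$.

*The map $x\mapsto bx$ is injective.* Otherwise $b\varepsilon=0$ for some $\varepsilon>0$. The map is nondecreasing and nonzero, so $C=\{x:bx\le0\}$ is a nonempty proper initial segment. Being invariant under translation by $\pm\varepsilon$, it is an irrational cut. Take $m,u,v$ from Corollary 4. Since $H$ is divisible, some $w\in u+mR$ satisfies $bw=(bv)/2$. Then $0<bw<bv$, so $w<v$ and $w\notin C$, a contradiction.

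Thus the additive group of $R$ is isomorphic to $H$, hence divisible, and $R$ is o-minimal by Theorem 5. The rest follows the lines of [5] and [1, Lemma 13]. A nonzero definable additive subgroup is infinite, so it contains an open interval and is both open and closed. As it is a finite union of points and intervals in a dense order, it equals $R$. Consequently a nonzero definable additive map $R\to R$ is bijective, and two definable additive maps that agree at a nonzero point are equal.

For $c\ne0$, the maps $x\mapsto cx$ and $x\mapsto xc$ agree at $c$, so $R$ is commutative. Choose $e$ with $be=b$. The map $x\mapsto ex$ agrees with the identity at $b$, so $e$ is a unit element. The maps $x\mapsto(cd)x$ and $x\mapsto c(dx)$ agree at $e$, so $R$ is associative. For $c\ne0$ the map $x\mapsto cx$ is nonzero at $e$, hence onto, so $R$ is a field.

Finally, let $p$ be a polynomial with $p(u)<0<p(v)$, where $u<v$. The set $\{x\in[u,v]:p(x)<0\}$ has a supremum by o-minimality, and this supremum is a root by continuity. An ordered field with this intermediate value property is real closed. □
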